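\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{{\rm d}}
\newcommand{\T}{{\rm T}}

\begin{document}

\title{Dynamical coherent backscattering between diffusion and localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coherent backscattering is shown to modify the single-mode delay times of
a disordered waveguide at every ratio of the length $L$ to the
localization length $\xi$, with or without absorption. The effect has no
threshold, but sets in linearly with $L/\xi$. For a waveguide closed by a
mirror, the delay-time distribution is reduced exactly to a problem of
$4\times4$ matrices, for any length, any number of modes, and any overlap
of the incident and detected waves. In the localized regime the line shape
of the effect is obtained in closed form. The maximal enhancement is
$\sqrt2\times1024/(345\pi)=1.336$, which corrects the published value.
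\end{abstract}

\maketitle

A wave reflected by a random medium can traverse each scattering path in
two directions. Time-reversal symmetry makes the two amplitudes add in
phase if the detector looks back along the incident beam, so that the mean
intensity is doubled \cite{AM}. This is the static effect of coherent
backscattering. The dynamics of the wave is probed by the single-mode
delay time $\phi'=\dd\phi/\dd\omega$, the derivative of its phase with
respect to frequency. The statistics of $\phi'$ has been measured for
transmitted microwaves, both diffusive \cite{Genack} and localized
\cite{Chabanov}.

For reflection from a waveguide with $N\gg1$ modes, the distribution
$P(\phi')$ is known in two limits. If the length $L$ is much smaller than
the localization length $\xi$, it is the same whether or not the detected
mode $n$ equals the incident mode $m$ \cite{vT,SBB2}. For $L\gg\xi$,
Schomerus, van Bemmel, and Beenakker \cite{SBB1,SBB2} found that the peak
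is higher for $n=m$, by a factor $\sqrt2\times4096/(1371\pi)$. They
concluded that this dynamical effect requires $L$ and the absorption
length $\xi_{\rm a}$ to exceed $\xi$. Intermediate lengths and absorption
were studied only by simulation. Other work at finite $L/\xi$ has treated
a single-mode waveguide \cite{CT,Fyodorov}, the mean weighted delay time
\cite{vTSP}, and the Wigner-Smith matrix of a multimode waveguide closed
by a mirror \cite{GT}. To our knowledge there is no theory of the
backscattering effect on $P(\phi')$ between the two limits.

Here we provide such a theory. We show that for $N\to\infty$ short delay
times are strictly more probable in the backscattering direction, at any
$L/\xi$ and $\xi_{\rm a}/\xi$. We then solve the mirror geometry for
arbitrary $N$ and $L$. In the localized limit the solution gives the full
line shape of the effect, and reveals a small error in the factor quoted
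above. Finally we calculate the onset of the effect in the diffusive
regime: For a waveguide with an open far end, the geometry of
Ref.~\cite{SBB1}, the peak is enhanced by a factor
$1+\frac{51}{154}L/\xi$.

We work with the isotropic model of a disordered waveguide
\cite{DMPK,RMP}. The length is measured by $s\simeq L/l$ (with $l$ the
mean free path), or by
\begin{equation}
t=2L/\xi=2s/(N+1).
\end{equation}
A slice added at the entrance changes the symmetric $N\times N$ reflection
matrix $r$ according to the Stratonovich equation (cf.\ Ref.~\cite{GT})
\begin{equation}
\dd r=\dd W-r\,\dd W^\dagger r
+(2i\gamma\,\delta\omega-\tfrac12k^2)\,r\,\dd s .
\label{model}
\end{equation}
The complex symmetric Brownian motion $W$ has $\langle\dd W_{ij}\dd
W_{kl}\rangle=0$ and $\langle\dd W_{ij}\dd
W^*_{kl}\rangle=(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})\,\dd
s/(N+1)$. The detuning $\delta\omega$ multiplies the round-trip time
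$2\gamma\,\dd s$ of the slice, with the same $\gamma$ as in
Ref.~\cite{SBB1}. Absorption enters through $k$, with
$\xi/\xi_{\rm a}=(N+1)k$. The initial condition is $r=0$ for an open far
end. For a mirror it is $r=U^\T U$, with a frequency-independent $U$ that
is uniformly distributed in the unitary group. In both cases the
statistics is invariant under $r\to V^\T rV$ for any fixed unitary $V$.
(Forward scattering produces only such rotations, and is therefore
omitted.)

The incident and detected waves are specified by unit vectors ${\bf e}$
and ${\bf d}$. With $r'=\dd r/\dd\omega$, the delay time and the intensity
are
\begin{equation}
\begin{gathered}
\phi'={\rm Re}\,(A_1/A_0),\qquad I=|A_0|^2,\\
A_0={\bf d}^\T r\,{\bf e},\qquad A_1=-i\,{\bf d}^\T r'{\bf e}.
\end{gathered}
\end{equation}
Their distribution depends on ${\bf e}$ and ${\bf d}$ only through the
overlap $\kappa=|{\bf d}^\dagger{\bf e}|$, which measures the proximity to
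exact backscattering. The cases $n=m$ and $n\neq m$ are $\kappa=1$ and
$\kappa=0$.

We start with the limit $N\to\infty$ at fixed $L/\xi$ and
$\xi_{\rm a}/\xi$, for either termination. Since $r$ need not be unitary,
we replace the Wigner-Smith delay times by the singular values of $r'$,
\begin{equation}
-ir'=\gamma N(N+1)\,V^\T{\rm diag}\,(a_1,\ldots,a_N)\,V,
\end{equation}
with $a_1\geq a_2\geq\cdots\geq0$. They obey the bound
\begin{equation}
\Big\langle\sum_i a_i\Big\rangle\leq t .
\label{bound}
\end{equation}
To derive it, cut the waveguide at $s_1$. Let $r_{\rm b}$ be the
reflection matrix of the back part. Let $T$ be the transmission matrix of
the front part and $r_{\rm f}$ its reflection matrix from the inside. With
$C=r_{\rm f}r_{\rm b}$ and $J=(1-C)^{-1}T$, a variation of $r_{\rm b}$
changes $r$ by $J^\T\delta r_{\rm b}J$. Hence
$r'=2i\gamma\int_0^s\dd s_1\,J^\T r_{\rm b}J$, and the singular values of
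$r'$ sum to at most $2\gamma\int_0^s\dd s_1\tr JJ^\dagger$. The overall
phase of $r_{\rm b}$ is uniformly distributed, and
$TT^\dagger\leq1-r_{\rm f}r_{\rm f}^\dagger\leq1-CC^\dagger$. It follows
that
\begin{align}
\langle\tr JJ^\dagger\rangle
&=\sum_{j\geq0}\langle\tr C^jTT^\dagger C^{\dagger j}\rangle\nonumber\\
&\leq\sum_{j\geq0}\langle\tr C^j(1-CC^\dagger)C^{\dagger j}\rangle\leq N,
\end{align}
because the last sum telescopes. This proves Eq.~(\ref{bound}).

The bound ensures that the $a_i$'s have a limiting distribution along a
subsequence of $N$'s. (What follows holds for every such limit.) It also
allows us to truncate $A_1$ at $i=K$, because $\sum_{i>K}a_i^2\leq
K^{-1}(\sum_ia_i)^2$ is small uniformly in $N$. The vectors
${\bf u}=V{\bf e}$ and ${\bf v}=V{\bf d}$ are uniformly distributed at
fixed overlap. Their first $K$ elements tend to
\begin{equation}
\sqrt N u_i=\alpha_i,\quad
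\sqrt N v_i=\kappa\alpha_i+\sqrt{1-\kappa^2}\,\beta_i,
\end{equation}
with independent complex Gaussians $\alpha_i,\beta_i$ of unit variance.
Nearly all flux is reflected, $N^{-1}\tr rr^\dagger\to1$, so the
central-limit theorem gives $\sqrt NA_0\to\sqrt{1+\kappa^2}\,\alpha_0$.
The Gaussian $\alpha_0$ is independent of the others, since the first $K$
elements contribute only $O(K/N)$ to $A_0$. Its phase can be absorbed in
$A_1$. The scaled delay time $x=\phi'/(\gamma N^{3/2})$ is then
distributed as $y/|\alpha_0|$, with
\begin{equation}
y=\frac{1}{\sqrt{1+\kappa^2}}\sum_ia_i\,
{\rm Re}\,[\alpha_i(\kappa\alpha_i+\sqrt{1-\kappa^2}\,\beta_i)] .
\end{equation}

Each real part is a quadratic form in four real standard Gaussians, with
eigenvalues $\pm\frac14(1+\kappa)$ and $\pm\frac14(1-\kappa)$. A rotation
turns it into
$\frac12(1+\kappa)z_{i+}\tilde z_{i+}+\frac12(1-\kappa)z_{i-}\tilde
z_{i-}$. Averaging over the $\tilde z$'s makes $y$ a Gaussian of variance
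$B/2$, where
\begin{equation}
\begin{gathered}
B=c_+B_++c_-B_-,\qquad B_\pm=\sum_ia_i^2z_{i\pm}^2,\\
c_\pm=\frac12\pm\frac{\kappa}{1+\kappa^2}.
\end{gathered}
\label{B}
\end{equation}
The average over $\alpha_0$ results in
\begin{equation}
P(x)=\left\langle\frac{B}{2(B+x^2)^{3/2}}\right\rangle .
\label{P}
\end{equation}
For $\kappa=0$, $L\gg\xi$, and no absorption this representation was
obtained in Ref.~\cite{SBB2}. Equations (\ref{B}) and (\ref{P}) extend it
to any overlap, length, and absorption. Diffusion theory amounts to
replacing $B$ by its mean, which does not depend on $\kappa$.

The fluctuations of $B$ do depend on $\kappa$. The probability that
$|x|<x_0$ equals $\langle x_0(B+x_0^2)^{-1/2}\rangle$, the average of a
strictly convex function of $B$. It is therefore convex in $c_+=1-c_-$.
It is also symmetric around $c_+=\frac12$, because $B_+$ and $B_-$ can be
interchanged. Since $c_+$ grows from $\frac12$ to $1$ with $\kappa$, we
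conclude that for every $x_0>0$
\begin{equation}
{\rm Prob}_{\kappa_2}(|x|<x_0)>{\rm Prob}_{\kappa_1}(|x|<x_0)
\quad\mbox{if }\kappa_2>\kappa_1 .
\label{ineq}
\end{equation}
The peak height $P(0)=\frac12\langle B^{-1/2}\rangle$, when finite,
increases for the same reason. We denote its enhancement by
$\eta=P_\kappa(0)/P_0(0)$.

The inequality (\ref{ineq}) is strict unless all $a_i$'s vanish in the
limit. To exclude this we define $S_j=\sum_ia_i^j$, cut off a front part
of length $t_1$, and multiply $r_{\rm b}(\omega)$ by a complex number
$z$. The matrix $r'$ is analytic for $|z|\leq1$, so $S_2^{1/4}$ is
subharmonic. On the unit circle the statistics is unchanged, while $z=0$
leaves the front part with an open end. Hence $\langle S_2^{1/4}\rangle$ is
at least as large as for that part alone. For small $t_1$ we may use the
result $S_2\simeq t_1^3/45$ of diffusion theory \cite{vT,SBB2}, which is
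independent of $N$. Because $\langle S_2^{1/2}\rangle\leq t$, the lower
bound survives the limit $N\to\infty$. We have thus established the
backscattering effect for all nonzero $L/\xi$ and $\xi_{\rm a}/\xi$.

The distribution can be found explicitly for a waveguide with a mirror and
without absorption, and we need no longer assume that $N$ is large. We
write $r=U^\T U$ and $-ir'=\gamma(N+1)U^\T XU$, with a real symmetric $X$.
The It\^o increment $U\dd W^\dagger U^\T=-\frac12(\dd H+i\,\dd\tilde H)$
defines two independent real symmetric Brownian motions, each with
$\langle\dd H_{ij}\dd
H_{kl}\rangle=(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})\,\dd t$. The
Stratonovich increment has an extra term $\frac12\dd s$. Substitution into
Eq.~(\ref{model}) gives $\dd U=\frac i2\dd\tilde H\,U$ and
\begin{equation}
\dd X=\dd t-\tfrac12(N+1)X\dd t+\tfrac12(X\dd H+\dd H\,X).
\end{equation}
The matrix $U$ therefore remains uniformly distributed and is independent
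of $X$. Grabsch and Texier \cite{GT} derived this Stratonovich equation for
$X$, and showed that its solution is distributed as
\begin{equation}
X=\int_0^t\dd\tau\,Y(\tau),\qquad Y=MM^\T,
\label{X}
\end{equation}
where $\dd M=M[\frac12\dd H-\frac14(N+1)\dd\tau]$ and $M(0)=1$.

Since $(\dd H)^2=(N+1)\dd\tau$, the drift cancels in the It\^o equation
for $Y$. What remains is $\dd Y=M\dd H\,M^\T$, or
\begin{equation}
\langle\dd Y\rangle=0,\quad
\langle\dd Y_{ij}\dd Y_{kl}\rangle=(Y_{ik}Y_{jl}+Y_{il}Y_{jk})\,\dd\tau .
\label{Y}
\end{equation}
These coefficients are smooth and nondegenerate for positive definite $Y$,
so together with $Y(0)=1$ they determine the process. They are invariant
under orthogonal transformations. They do not contain $N$, and they close
on any upper-left block of $Y$. Such a block of $X$ is therefore
distributed as the whole matrix $X$ of a waveguide with fewer modes and the
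same $L/\xi$. (For complex Hermitian matrices this property was used by
Assiotis and Mirsajjadi \cite{AMi}, to construct an infinite-dimensional
diffusion.)

A small block suffices for the delay time. With ${\bf u}=U{\bf e}$ and
${\bf v}=U{\bf d}$ one has
\begin{equation}
\phi'=\gamma(N+1)\tr\Lambda X,\quad
\Lambda={\rm Re}\,
\frac{{\bf u}{\bf v}^\T+{\bf v}{\bf u}^\T}{2\,{\bf u}^\T{\bf v}} .
\end{equation}
The matrix $\Lambda$ is independent of $X$. Its range is spanned by the
real and imaginary parts of ${\bf u}$ and ${\bf v}$, so it has at most four
nonzero eigenvalues $\lambda_j$. Diagonalizing it, we obtain the identity
in distribution
\begin{equation}
\phi'=\gamma(N+1)\sum_{j=1}^4\lambda_jX_{jj},
\label{reduction}
\end{equation}
with $X$ given by Eqs.~(\ref{X}) and (\ref{Y}) for $4\times4$ matrices.
This is exact for all $N$, $L$, and $\kappa$. The $\lambda_j$'s are fixed
by the overlap and by the static amplitudes ${\bf u}^\T{\bf u}$,
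${\bf u}^\T{\bf v}$, ${\bf v}^\T{\bf v}$. Once these are given, $N$ enters
only through the units of time and length.

For $\kappa=1$ there are just two eigenvalues, $\frac12(1\pm I^{-1/2})$.
In a basis with $\Lambda_{22}=0$, Eq.~(\ref{reduction}) becomes
\begin{equation}
\phi'=\gamma(N+1)\big(X_{11}+\sqrt{1/I-1}\,X_{12}\big).
\label{equal}
\end{equation}
For $N\geq2$ the intensity has the distribution
$\frac12(N-1)(1-I)^{(N-3)/2}$ of the circular orthogonal ensemble,
independently of the $2\times2$ matrix $X$.

For $N\to\infty$ the eigenvalues of $|A_0|\Lambda$ tend to
$\pm\frac14(1+\kappa)$ and $\pm\frac14(1-\kappa)$. We can then choose a
basis in which only the lower-left $2\times2$ block $X_{\rm off}$ of $X$
appears:
\begin{equation}
y=\frac{\tr DX_{\rm off}}{2\sqrt{1+\kappa^2}},\qquad
D={\rm diag}\,(1+\kappa,1-\kappa).
\label{yD}
\end{equation}
We factorize $Y$ into $2\times2$ blocks,
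\begin{equation}
Y=\begin{pmatrix}1&0\\Z&1\end{pmatrix}
\begin{pmatrix}Y_1&0\\0&R\end{pmatrix}
\begin{pmatrix}1&Z^\T\\0&1\end{pmatrix},
\label{block}
\end{equation}
and set $Y_1=M_1M_1^\T$, $R=M_2M_2^\T$. It\^o's rule applied to
Eq.~(\ref{Y}) gives
\begin{equation}
\begin{gathered}
\dd Y_1=M_1\dd H_1M_1^\T,\qquad
\dd Z=M_2\,\dd H_{\rm off}\,M_1^{-1},\\
\dd R=M_2\dd H_2M_2^\T-2R\,\dd\tau,
\end{gathered}
\end{equation}
where $H_1$, $H_{\rm off}$, $H_2$ are the independent blocks of a
$4\times4$ Brownian motion $H$. We see that $Y_1$ and $Y_2=e^{2\tau}R$ are
independent $2\times2$ copies of the process (\ref{Y}), and that $Z$ is
Gaussian when they are given. A partial integration yields
$X_{\rm off}=\int\dd Z\,\Delta$, with
$\Delta(\tau)=\int_\tau^t\dd\tau'\,Y_1(\tau')$. Hence $y$ is a Gaussian of
variance $B/2$, with
\begin{equation}
B=\frac{1}{2(1+\kappa^2)}\int_0^t\dd\tau\,e^{-2\tau}
\tr\big(DY_2D\,\Delta Y_1^{-1}\Delta\big).
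\label{cross}
\end{equation}
Equations (\ref{P}) and (\ref{cross}) describe the entire crossover from
diffusion to localization.

The averages can be carried out in the localized regime $t\to\infty$,
where the type of termination is immaterial. For any matrix size, $X^{-1}$
is then distributed over the positive matrices with density
$\propto\exp(-\tr X^{-1})$ \cite{BB,RV,GT}. We factorize a $2j\times2j$
matrix $X$ as in Eq.~(\ref{block}), with $j\times j$ blocks $X_1$, $Z$,
$R$. Including the Jacobian, the density of $X_1^{-1}$, $Z$, $R^{-1}$ is
proportional to
\begin{equation}
(\det R)^{-j}\exp[-\tr(X_1^{-1}+R^{-1}+Z^\T R^{-1}Z)] .
\label{wishart}
\end{equation}
For $j=1$ we find that $\mu=1/X_{11}$ is exponentially distributed, and
that $Z=X_{12}/X_{11}$ is independent of it, with density
$(2/\pi)(1+Z^2)^{-2}$. Equation (\ref{equal}) then gives the equal-mode
distribution for any $N\geq2$,
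\begin{align}
P(I,\phi')={}&\frac{N-1}{\pi\tau_0}\sqrt I\,(1-I)^{N/2}\nonumber\\
&\times\int_0^\infty\frac{\mu e^{-\mu}\,\dd\mu}
{[1-I+I(\mu\phi'/\tau_0-1)^2]^2},
\end{align}
with $\tau_0=\gamma(N+1)$. For $N\gg1$ it reduces to the result of
Ref.~\cite{SBB1}.

To obtain the line shape for $N\to\infty$ we take $j=2$. Averaging over
$Z$ in Eq.~(\ref{yD}), with $X_{\rm off}=ZX_1$, we find
\begin{equation}
B=\frac{\tr RF}{4(1+\kappa^2)},\qquad F=DX_1^2D .
\end{equation}
The matrix $R^{-1}$ is independent of $X_1$, with density $\propto\det
R^{-1}\exp(-\tr R^{-1})$. Let $f_1^2\geq f_2^2$ be the eigenvalues of $F$.
In its eigenbasis
\begin{equation}
\tr RF=\frac{f_2^2(R^{-1})_{11}+f_1^2(R^{-1})_{22}}{\det R^{-1}} .
\end{equation}
To average $(\tr RF)^{-p}$ we absorb $(\det R^{-1})^p$ into the weight.
The two diagonal elements are then independent gamma variables of shape
$p+\frac52$. Integration over their sum and their ratio gives
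\begin{align}
\langle(\tr RF)^{-p}\rangle_R={}&
\frac{\Gamma(p+\frac52)\Gamma(p+2)\Gamma(p+5)}
{\Gamma(\frac52)\Gamma(2p+5)\,f_1^{2p}}\nonumber\\
&\times{}_2F_1(p,p+\tfrac52;2p+5;1-f_2^2/f_1^2).
\end{align}
A quadratic transformation \cite{quad} makes the hypergeometric series
terminate,
\begin{equation}
\langle(\tr RF)^{-p}\rangle_R=\frac{\Gamma(p+2)}{(f_1+f_2)^{2p}}
\Big[1+\frac p2w+\frac{p(p+1)}{12}w^2\Big],
\label{mellin}
\end{equation}
with $w=4f_1f_2/(f_1+f_2)^2$.

It remains to average over $X_1$. In terms of Pauli matrices,
$X_1^{-1}=\frac12\mu(1-\sigma_z{\rm Re}\,\zeta-\sigma_x{\rm Im}\,\zeta)$,
where $\mu$ has density $\frac12\mu^2e^{-\mu}$ and $\zeta$ is uniform in
the unit disc. From $(f_1+f_2)^2=\tr F+2\det DX_1$ we obtain
\begin{equation}
f_1+f_2=\frac{4|1+\kappa\zeta|}{\mu(1-|\zeta|^2)},\quad
w=\frac{(1-\kappa^2)(1-|\zeta|^2)}{|1+\kappa\zeta|^2}.
\end{equation}
For the peak height we need $p=\frac12$. The integrals over the disc
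follow by expanding in powers of $\kappa\zeta$ and $\kappa\zeta^*$,
\begin{equation}
\begin{gathered}
\int\frac{\dd^2\zeta}{\pi}
\frac{(1-|\zeta|^2)^j}{|1+\kappa\zeta|^{2j-1}}=\frac{\Phi_j}{j+1},\\
\Phi_j={}_2F_1(j-\tfrac12,j-\tfrac12;j+2;\kappa^2).
\end{gathered}
\end{equation}
Collecting terms, we arrive at $P(0)=(345\sqrt\pi/1024)\,\eta$, with the
line shape
\begin{align}
\eta=\frac{\sqrt{1+\kappa^2}}{115}\big[&96\,\Phi_1
+16(1-\kappa^2)\Phi_2\nonumber\\
&+3(1-\kappa^2)^2\Phi_3\big].
\label{shape}
\end{align}
This is the dynamical counterpart of the static line shape $1+\kappa^2$.
At exact backscattering $\Phi_1=32/(9\pi)$, hence
\begin{equation}
\eta(\kappa=1)=\sqrt2\times\frac{1024}{345\pi}=1.336 .
\label{max}
\end{equation}
Our equal-mode peak height $P(0)=\sqrt{2/\pi}$ agrees with
Ref.~\cite{SBB1}. The distinct-mode value differs, and so does the
enhancement, for which Refs.~\cite{SBB1,SBB2} have $1.345$. The difference
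is due to a single coefficient in their calculation \cite{note}.

In the opposite regime, $L\ll\xi$ or $\xi_{\rm a}\ll\xi$, the fluctuations
of $B$ are small and we can use perturbation theory. According to
Eq.~(\ref{B}),
${\rm Var}\,B={\rm Var}\,S_2+2(c_+^2+c_-^2)\langle S_4\rangle$. Expanding
$B^{-1/2}$ to second order around the mean, we find
\begin{equation}
\eta=1+\frac38\,\frac{4\kappa^2}{(1+\kappa^2)^2}\,
\frac{\langle S_4\rangle}{\langle S_2\rangle^2}.
\label{etapert}
\end{equation}
We calculate the two averages by the method of moments \cite{RMP}, to
leading order in $1/N$.

Let $r_a$ be the reflection matrix at detuning $\delta\omega_a$, and
define
\begin{equation}
h_{ab}=\frac{\langle\tr r_ar_b^\dagger\rangle}{N},\qquad
h=\frac{\langle\tr r_1r_2^\dagger r_3r_4^\dagger\rangle}{N}.
\end{equation}
We abbreviate $\epsilon_a=(-1)^a2i\gamma\,\delta\omega_a$ and
$q_{ab}=k^2+\epsilon_a+\epsilon_b$. The It\^o form of Eq.~(\ref{model})
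has an extra drift $-r\,\dd s$. To leading order $\dd W\,{\cal O}\,\dd
W^\dagger=N^{-1}\tr{\cal O}\,\dd s$, and averages of products of traces
factorize. This gives
\begin{align}
\dd h_{ab}/\dd s={}&(1-h_{ab})^2-q_{ab}h_{ab},\\
\dd h/\dd s={}&(1+h)\sum h_{ab}-(4+q_{12}+q_{34})h\nonumber\\
&-(h_{12}+h_{34})(h_{32}+h_{14}),
\end{align}
where the sum runs over the neighboring pairs $12$, $32$, $34$, $14$. If
$L$ and $\xi_{\rm a}$ are large compared to $l$, then $g_{ab}=1-h_{ab}$
and $G=1-h$ are small. They satisfy $\dd g_{ab}/\dd s=q_{ab}-g_{ab}^2$ and
\begin{equation}
\frac{\dd G}{\dd s}=q_{12}+q_{34}-G\sum g_{ab}
+(g_{12}+g_{34})(g_{32}+g_{14}).
\label{G}
\end{equation}
The solution for $g$ is $\sqrt q\coth(s\sqrt q)$ for an open end and
$\sqrt q\tanh(s\sqrt q)$ for a mirror. Both tend to $\sqrt q$ for
$L\gg\xi_{\rm a}$.

We need only the terms that are at most linear in each $\epsilon_a$. We
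write $g_{ab}=g_0+g_1(\epsilon_a+\epsilon_b)+g_2\epsilon_a\epsilon_b$ and
denote by $G_j$ the coefficient in $G$ of a product of $j$ different
$\epsilon$'s. For $j=2$ we distinguish neighboring pairs ($G_2$) from the
pairs $13$ and $24$ ($\tilde G_2$). With ${\cal D}=\dd/\dd s+4g_0$,
Eq.~(\ref{G}) becomes the triangular system
\begin{equation}
\begin{aligned}
{\cal D}G_0&=2k^2+4g_0^2,\\
{\cal D}G_1&=1+4g_0g_1-2g_1G_0,\\
{\cal D}G_2&=2g_1^2-4g_1G_1+g_2(2g_0-G_0),\\
{\cal D}\tilde G_2&=2g_1^2-4g_1G_1,\\
{\cal D}G_3&=2g_2(g_1-G_1)-2g_1(2G_2+\tilde G_2),\\
{\cal D}G_4&=-8g_1G_3-4g_2G_2 .
\end{aligned}
\label{system}
\end{equation}
The solutions are listed in Table~\ref{tab}. Substituting $\langle
S_4\rangle/\langle S_2\rangle^2=-G_4/(Ng_2^2)$ into Eq.~(\ref{etapert}),
we obtain the onset of the effect,
\begin{equation}
\eta-1=\frac{4\kappa^2}{(1+\kappa^2)^2}\times
\begin{cases}
\frac{51}{154}\,L/\xi&\text{open end},\\[2pt]
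\frac{69}{70}\,L/\xi&\text{mirror},\\[2pt]
\frac{27}{64}\,\xi_{\rm a}/\xi&\text{absorption}.
\end{cases}
\label{onset}
\end{equation}
The first two lines hold for $l\ll L\ll\xi$ without absorption, the third
for $l\ll\xi_{\rm a}\ll L,\xi$.

\begin{table}
\caption{Solution of Eq.~(\ref{system}) without absorption (open end or
mirror), and for an absorbing waveguide with $L\gg\xi_{\rm a}$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
&open end&mirror&absorption\\ \hline
$g_0$&$1/s$&$0$&$k$\\
$g_1$&$s/3$&$s$&$1/(2k)$\\
$g_2$&$-2s^3/45$&$-2s^3/3$&$-1/(4k^3)$\\
$G_0$&$4/(3s)$&$0$&$3k/2$\\
$G_1$&$13s/45$&$s$&$3/(8k)$\\
$G_2$&$-26s^3/945$&$-2s^3/3$&$-3/(32k^3)$\\
$\tilde G_2$&$-22s^3/945$&$-2s^3/3$&$-1/(16k^3)$\\
$G_3$&$76s^5/14175$&$4s^5/5$&$3/(64k^5)$\\
$G_4$&$-272s^7/155925$&$-368s^7/315$&$-9/(128k^7)$
\end{tabular}
\end{ruledtabular}
\end{table}

The exact solution provides an independent check of the second line. For
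small $t$ we insert $Y_a=1+H_a$ into Eq.~(\ref{cross}) and linearize. With
$b_a=c_+(H_a)_{11}+c_-(H_a)_{22}$ and $\theta=t-\tau$, this gives
\begin{equation}
B=\tfrac13t^3+\int_0^t\big[(t^2\theta-\tfrac23\theta^3)\,\dd b_1
+\tfrac13\theta^3\,\dd b_2\big].
\end{equation}
The variance is $2(c_+^2+c_-^2)\times\frac{46}{315}t^7$, which reproduces
the coefficient $\frac{69}{70}$.

The linear onset can be understood qualitatively as follows. The amplitude
$A_0$ receives comparable contributions from all $N$ channels, but its
derivative is dominated by an effective number $S_2^2/S_4\simeq\xi/L$ of
long-lived channels. For distinct modes each of these enters
Eq.~(\ref{B}) with a weight $\frac12(z_+^2+z_-^2)$. For equal modes,
time-reversal symmetry identifies the coupling to the source with the
coupling to the detector, and the weight is $z_+^2$. The mean is the same
but the variance is doubled. The peak of $P(\phi')$ gains from these
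fluctuations, by an amount inversely proportional to the number of
channels that share them. The effect saturates when localization has
reduced this number to order unity.

In conclusion, the dynamical effect of coherent backscattering does not
require the waveguide to be longer than the localization length. It is
present at first order in $L/\xi$, survives absorption, and reaches the
line shape (\ref{shape}) in the localized regime. For a mirror we have
solved the whole crossover. For an open end or with absorption we have the
inequality (\ref{ineq}) at all lengths and the perturbative result
(\ref{onset}), but no explicit formula for $L\simeq\xi$. The onset should
be the easiest prediction to test, since it can be observed in diffusive
samples.

\end{document}
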